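\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\TV}{\mathrm{d_{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Refine}{\textsc{Refine}}

\title{Tight Statistical and Computational Rates for\\ Pure Differentially Private Estimation of Product Distributions}
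\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that learning a product distribution over $[k]^d$ to total-variation distance $\alpha$ under $\eps$-differential privacy takes $\Theta\big(\frac{dk}{\alpha^2}+\frac{dk}{\alpha\eps}+\frac{dk\log d}{\eps}\big)$ samples. We give a polynomial-time algorithm that matches this rate except for a factor $\sqrt{\log(1/\alpha)}$ on the middle term. Under the sparse LPN assumption, we prove that polynomial-time algorithms must pay this factor, already for binary alphabets and constant failure probability. Earlier upper bounds, efficient or not, lost factors of $\log d$ in both leading terms.
\end{abstract}

\section{Introduction}

Differential privacy (DP) \cite{DMNS06} limits what the output of a statistical procedure reveals about any one sample. Under its strongest standard form, pure DP, the best sample complexities are usually obtained by searching a set of exponential size. A line of work starting with \cite{HKM22,HKMN23} has recovered many of these rates in polynomial time, up to logarithmic factors.

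Product distributions are a basic test case. Kamath, Li, Singhal and Ullman \cite{KLSU19} learned them efficiently over $\{0,1\}^d$ under concentrated DP. Bun, Kamath, Steinke and Wu \cite{BKSW19} gave a pure DP learner with exponential running time. Singhal \cite{Sin24} gave a polynomial-time pure DP learner over $\{0,1\}^d$ with failure probability $\beta$ and sample complexity
\begin{equation}\label{eq:old}
\Big(\frac{d\log^2(d/\beta)}{\alpha^2}+\frac{d\log^2(d/\eps\beta)}{\alpha\eps}\Big)\cdot\mathrm{polylog}(1/\alpha).
\end{equation}
We determine which of these logarithms are needed for statistical reasons, which are needed for computational reasons, and which can be removed.

\subsection{Estimation in Total-Variation Distance}

Total variation weighs the error on each symbol according to that symbol's probability. The usual response is to estimate the probabilities roughly and rescale. However, a rescaled symbol of probability $u$ takes the value $u^{-1/2}$, so the rescaled data are not sub-Gaussian with a universal constant. Near a product distribution, total variation behaves like a mixture of a weighted $\ell_2$ norm and the $\ell_1$ norm, and the corresponding linear tests have Poisson-type tails. We work with this mixed norm directly.

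\subsection{Results}

An \emph{$(\alpha,\beta)$-learner} receives i.i.d.\ samples from an unknown product distribution over $[k]^d$. It outputs the marginals of a product distribution that, with probability at least $1-\beta$, is within total-variation distance $\alpha$ of the truth. Throughout, $d,k\ge2$, $0<\alpha\le10^{-3}$, $0<\beta\le1/8$, $0<\eps\le1$, and
\[
D=dk,\qquad b=\ln(1/\beta),\qquad \ell=\ln(1/\alpha).
\]
Our main algorithmic result is the following.

\begin{thm}[Polynomial Time]\label{thm:eff}
There is an $\eps$-DP $(\alpha,\beta)$-learner that runs in time $\poly(n)$ and uses
\[
n=O\Big(\frac{D+b}{\alpha^2}+\frac{D\sqrt\ell+b\,\ell}{\alpha\eps}+\frac{(D+b)\log d}{\eps}\Big)\quad\text{samples.}
\]
\end{thm}

No logarithms are hidden. Compared with \eqref{eq:old}, the non-private term is now optimal, the $\log^2d$ factor is gone from the leading privacy term, and the alphabet is arbitrary. Without a bound on the running time, we find the exact rate.

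\begin{thm}[Minimax Rate]\label{thm:minimax}
The optimal sample complexity of an $\eps$-DP $(\alpha,\beta)$-learner is
\[
\Theta\Big(\frac{D+b}{\alpha^2}+\frac{D+b}{\alpha\eps}+\frac{D\log d}{\eps}\Big).
\]
\end{thm}

The previous bounds, for constant $\beta$, were $O\big(D\log(D/\alpha)(\frac1{\alpha^2}+\frac1{\alpha\eps})\big)$ \cite{BKSW19} and $\Omega(\frac D{\alpha^2}+\frac D{\alpha\eps})$ \cite{ASZ21}. One would like to attain Theorem~\ref{thm:minimax} in polynomial time. Under a standard average-case assumption, this is impossible.

\begin{thm}[Informal; see Theorem~\ref{thm:hard}]
Assume that sparse LPN is hard, and let $\alpha,\eps\ge1/\poly(d)$. Then every polynomial-time $\eps$-DP $(\alpha,1/3)$-learner over $\{0,1\}^d$ needs $\Omega\big(d\sqrt\ell/(\alpha\eps)\big)$ samples.
\end{thm}

Thus, under this assumption, for $\alpha,\eps\ge1/\poly(d)$ and $\beta\ge\exp(-d/\sqrt\ell)$, the polynomial-time sample complexity over $\{0,1\}^d$ is
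\[
\Theta\Big(\frac d{\alpha^2}+\frac{d\sqrt{\log(1/\alpha)}}{\alpha\eps}+\frac{d\log d}\eps\Big).
\]
For smaller $\beta$, our polynomial-time bounds need not match (see Section~\ref{sec:disc}).

\subsection{Overview of Techniques}

As in \cite{KLSU19,BDKU20,Sin24}, the algorithm improves a private estimate in rounds. Each round runs the exponential mechanism with a convex score, given by a semidefinite program over clipped quadratic tests. We prove that the score is uniformly close to the distance from the empirical mean. The proof uses the PAC-Bayes method of \cite{CG17,Zhi24}, which handles the whole semidefinite relaxation without a logarithmic loss.

Poisson-type tails make these rounds clip at level $\ell$. We therefore stop at error $\alpha\sqrt\ell$ and gain the last factor in a final round that clips at level $\sqrt\ell$. For light symbols, the final round is a Laplace mechanism whose clipping bias is cancelled by simulation. For heavy symbols, we keep only the tests with entries at most $1/\sqrt\ell$. These control a weaker norm. However, the score is accurate enough for us to describe the noise distribution, and that noise is small in the strong norm too.

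The computational lower bound is a packing argument. From noisy parities we build samples that look like one product distribution, yet are within distance $O(\alpha/\sqrt\ell)$ of another one at distance $\Theta(\alpha)$ from the first. An efficient learner must answer as it would on the first. Privacy then forces it to give this answer with noticeable probability on the second. There are exponentially many possible first distributions for the same second one, which gives a contradiction.

\subsection{Motivation and Broader Impact}

Logarithmic losses in efficient private estimators are often put down to the analysis. Here one such loss is inherent, even though the problem has no sparsity or low-rank structure and only constant confidence is required. The packing argument uses little about product distributions and may apply to other pure DP problems.

\subsection{Related Work}

Convex relaxations were combined with the exponential mechanism in \cite{HKM22,HKMN23}. Certifying a mean through second moments comes from robust statistics \cite{DKKLMS16}, and semidefinite tests with diagonal constraints were used for untrusted batches in \cite{JO20}. The closest recent algorithm is that of Kamath, Majid, Moitra, Mouzakis and Ullman \cite{KMMMU26}. It learns a discrete distribution from batches under person-level pure DP, with a square-root logarithm in its privacy term. Their batches are products with identical marginals, whereas our marginals are unrelated.

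Georgiev and Hopkins \cite{GH22} transfer hardness from robust estimation to private estimation with very small failure probability. Statistical query lower bounds of order $\sqrt{\log}$ for robust estimation are proved by moment matching in \cite{DKS22,KMMMU26}, and we borrow that idea. The resulting evidence for private estimation in \cite{KMMMU26} concerns failure probability exponentially small in the dimension, as does the lower bound for private Bayesian mean estimation in \cite{CDMM26}. The latter paper asks what happens at constant failure probability. Our lower bound holds in that regime, for a different problem.

The upper bound in Theorem~\ref{thm:minimax} combines the minimum-distance estimator \cite{DL01} with local volume bounds, in the spirit of \cite{AAK21}. Constant-factor formulas for the total variation between products appear in \cite{AKVZ26,Smi26}. Lemma~\ref{lem:tv} is a dual form of such a formula, and we include a direct proof.

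\section{Preliminaries}

\subsection{Statistics Preliminaries}

\paragraph{Notation.} Let $\cI=[d]\times[k]$. We identify a product distribution with its vector of marginals $p\in\R^{\cI}$, and write $\cP$ for the set of these vectors, a product of simplices. A sample is written as a one-hot vector $x\in\{0,1\}^{\cI}$, so that $\E_px=p$. We write $\hE$ for the average over the current block of samples, and $\hat p=\hE x$. For $H\subseteq\cI$, $\R^H$ is the set of vectors that vanish outside $H$, and $z_H$ is the projection of $z$ onto it. The letter $C$ denotes an absolute constant that may change between occurrences.

\subsubsection{Distances Between Distributions}

For $c\in\cP$ and $0<\tau\le1$, define
\[
K_{c,\tau}=\Big\{v:\|v\|_\infty\le\tau,\ \sum_ec_ev_e^2\le1\Big\},\qquad \|z\|_{c,\tau}=\max_{v\in K_{c,\tau}}\ip vz .
\]
We omit $\tau$ when it equals $1$. This norm is monotone in each $|z_e|$. If $v\in K_{c,\tau}$, then $(v_e^2/\tau)_e\in K_{c,\tau}$, so
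\begin{equation}\label{eq:sq}
\sum_e|z_e||v_e|\le\|z\|_{c,\tau},\qquad \sum_e|z_e|v_e^2\le\tau\|z\|_{c,\tau}.
\end{equation}

\begin{lem}[Change of Centre]\label{lem:centre}
If $\tau\|c-p\|_{p,\tau}\le1/2$, then $\|\cdot\|_{c,\tau}$ and $\|\cdot\|_{p,\tau}$ agree up to a factor $\sqrt2$.
\end{lem}
\begin{proof}
Let $\|v\|_\infty\le\tau$ and $A=\sum p_ev_e^2$. Applying \eqref{eq:sq} to $v/\sqrt{\max(1,A)}$ gives $|\sum c_ev_e^2-A|\le\max(1,A)/2$. So if one of $A$ and $\sum c_ev_e^2$ is at most $1$, the other is at most $2$.
\end{proof}

For a function $g$ on $[k]^d$, let $(\nabla_qg)_{ja}=\E_qg(x^{j\to a})-\E_qg(x)$, where $x^{j\to a}$ is $x$ with its $j$-th symbol replaced by $a$.

\begin{lem}\label{lem:grad}
If $\|\nabla_qg\|_\infty\le\kappa$ and $\mathrm{Var}_q(g)\le\kappa^2$ for all $q$ on the segment $[p,c]$, then $|\E_cg-\E_pg|\le2\kappa\|c-p\|_p$.
\end{lem}
\begin{proof}
For $q=p+t(c-p)$, we have $\frac{\mathrm d}{\mathrm dt}\E_qg=\ip{\nabla_qg}{c-p}$. Bessel's inequality gives $\sum_eq_e(\nabla_qg)_e^2\le\mathrm{Var}_q(g)$. Since $q\ge(1-t)p$, it follows that $\nabla_qg\in\kappa(1-t)^{-1/2}K_p$. Integrate over $t\in[0,1]$.
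\end{proof}

\begin{lem}\label{lem:tv}
For $p,q\in\cP$, we have $\frac1{64}\min(1,\|q-p\|_p)\le\TV(p,q)\le2\|q-p\|_p$.
\end{lem}
\begin{proof}
The upper bound is Lemma~\ref{lem:grad} for indicator functions. For the lower bound, let $\delta=q-p$ and let $v\in K_p$ attain $N=\|\delta\|_p$. Put $Z_{ja}=v_{ja}-\sum_{a'}p_{ja'}v_{ja'}$. Then $\ip Z\delta=N$, $\sum p_eZ_e^2\le1$ and $Z/2\in K_p$. Let $t=1/(16\max(1,N))$, $\phi_j=\sum_ap_{ja}e^{itZ_{ja}}$ and $\psi_j=\sum_aq_{ja}e^{itZ_{ja}}$. Taylor's theorem and \eqref{eq:sq} give
\[
\sum_j|\phi_j-1|\le\frac{t^2}2,\qquad\sum_j|\psi_j-\phi_j|\le2tN,\qquad\Big|\sum_j(\psi_j-\phi_j)-itN\Big|\le2t^2N.
\]
In the identity $\prod\psi_j-\prod\phi_j=\sum_j(\psi_j-\phi_j)\prod_{h<j}\psi_h\prod_{h>j}\phi_h$, the coefficient of each $\psi_j-\phi_j$ is within $t^2/2+2tN$ of $1$. Hence
\[
2\TV(p,q)\ge\Big|\prod\psi_j-\prod\phi_j\Big|\ge tN(1-2t-t^2-4tN)\ge tN/2.\qedhere
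\]
\end{proof}

\subsubsection{Tail Bounds}

Since $e^y\le1+y+2y^2$ for $|y|\le2$, independence of the coordinates gives
\begin{equation}\label{eq:mgf}
\E_qe^{\mu\ip v{x-q}}\le\exp\Big(2\mu^2\sum_eq_ev_e^2\Big)\qquad\text{whenever }|\mu|\,\|v\|_\infty\le1.
\end{equation}
Every symmetric convex body $K$ of dimension at most $D$ has a \emph{net} $\cN\subseteq2K$ with $|\cN|\le5^D$ and $K\subseteq\mathrm{conv}\,\cN$: double a $\frac12$-net of $K$ in its own norm. Bernstein's inequality for sub-exponential variables and a union bound over a net give the next lemma.

\begin{lem}\label{lem:mean}
Suppose that a random vector $F$ has $\E e^{|\ip vF|}=O(1)$ uniformly over $v\in K_{c,\tau}$. Given $m\ge D+b$ independent copies, $\|\hE F-\E F\|_{c,\tau}=O(\sqrt{(D+b)/m})$ with probability at least $1-e^{-b}$.
\end{lem}

\begin{lem}[Exponential Noise]\label{lem:noise}
Let $(w_e)_{e\in\cI}$ be independent. Suppose each $|w_e|$ is either zero or exponential with mean at most $\min(\sigma\sqrt{1+Dc_e},\sigma')$. Then $\Pr[\|w\|_c>6\sigma D+2\sigma'u]\le e^{-u}$ for all $u>0$.
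\end{lem}
\begin{proof}
Every $v\in K_c$ has $\sum(1+Dc_e)v_e^2\le2D$. Hence $\|w\|_c\le2\sigma D+\sum h_e$, where $h_e=\max_{|t|\le1}\big(tw_e-\sigma(1+Dc_e)t^2\big)$. We have $0\le h_e\le\min(\sigma'\xi_e,\sigma\xi_e^2/4)$ for a standard exponential variable $\xi_e$. Therefore
\[
\E e^{h_e/2\sigma'}\le1+\frac{\sigma}{8\sigma'}\E\big[\xi_e^2e^{\xi_e/2}\big]=1+\frac{2\sigma}{\sigma'} .
\]
Markov's inequality gives $\Pr[\sum h_e>4\sigma D+2\sigma'u]\le e^{-u}$.
\end{proof}

\subsection{Privacy Preliminaries}

An algorithm $\cA$ is \emph{$\eps$-DP} if $\Pr[\cA(X)\in S]\le e^\eps\Pr[\cA(X')\in S]$ for all events $S$ and all datasets $X,X'$ that differ in one sample. We use the following known form of group privacy (compare \cite{ASZ21}).

\begin{lem}\label{lem:group}
If $\cA$ is $\eps$-DP and $\TV(P,Q)\le\eta$, then $\Pr[\cA(Q^{\otimes n})\in S]\le e^{2\eps\eta n}\Pr[\cA(P^{\otimes n})\in S]$.
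\end{lem}
\begin{proof}
As a function of a single sample, the probability of $S$ takes values in some interval $[f,e^\eps f]$. Changing the law of that sample from $P$ to $Q$ adds at most $\eta(e^\eps-1)f\le2\eps\eta f$. Change the samples one at a time.
\end{proof}

\subsubsection{Known Mechanisms}

Adding Laplace noise of scale $\sigma/\eps$ to each entry of a statistic of $\ell_1$-sensitivity $\sigma$ is $\eps$-DP \cite{DMNS06}. If changing one sample changes a score $S_X(\theta)$ by at most $\sigma$, then sampling with density proportional to $e^{-\lambda S_X}$ is $2\lambda\sigma$-DP \cite{MT07}. We implement the latter by log-concave sampling.

\begin{thm}[\cite{LV06}]\label{thm:lv}
Let $f$ be convex and $\Lambda$-Lipschitz on $[-R,R]^D$, given by an evaluation oracle. One can sample within total-variation distance $\delta$ of the density proportional to $e^{-f}$ using $\poly(D,R,\Lambda,\log(1/\delta))$ oracle calls and operations.
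\end{thm}

\section{A Pure DP Product Distribution Estimator}

This section proves Theorem~\ref{thm:eff}. It suffices to obtain error $O(\alpha)$, failure probability $O(\beta)$ and privacy $2\eps$, since the parameters can then be rescaled by constants.

\subsection{The Algorithm}

The subroutine $\Refine(c,\tau,H,L)$ takes a centre $c\in\cP$, a number $\tau\le1$, a set $H\subseteq\cI$, a clipping level $L$, and a block $X$ of $m$ samples. Put
\[
K=K_{c,\tau}\cap\R^H,\qquad\cM=\Big\{M\in\R^{H\times H}:M\succeq0,\ M_{ee}\le4\tau^2\ \forall e,\ \sum_ec_eM_{ee}\le4\Big\}.
\]
With $y=(x-c)_H$, write $t_v(x)=\ip vy$ and $g_M(x)=y^\top My$. For $v\in2K$ and $\theta\in\R^H$, define
\begin{align*}
G_X(v)&=\max_{M\in\cM,\ M\succeq vv^\top}\Big(\hE\min\{L,\ t_v+g_M/L\}-\E_cg_M/L\Big),\\
S_X(\theta)&=\max_{v\in K}\big(G_X(v)-\ip v{\theta-c}\big).
\end{align*}
The objective is jointly concave in $(v,M)$ and the constraints are convex, so $G_X$ is concave. The score $S_X$ is convex. The subroutine returns $\theta\in\R^H$ with density proportional to $e^{-\lambda S_X(\theta)}$, where $\lambda=m\eps/(3L)$.

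Fix a rational grid $\cQ\subset\cP$ that is $\alpha/100$-dense in $\ell_1$, with $\log|\cQ|=O(D\log(D/\alpha))$. Let $\Proj_{c,\tau}(\theta)$ be a point of $\cQ$ whose $\|\cdot\|_{c,\tau}$-distance to $\theta$ exceeds that of the nearest point of $\cP$ by at most $\alpha/32$. It is computed deterministically, by convex programming, from a rounding of $\theta$. For every $p\in\cP$,
\begin{equation}\label{eq:proj}
\|\Proj_{c,\tau}(\theta)-p\|_{c,\tau}\le2\|\theta-p\|_{c,\tau}+\alpha/32.
\end{equation}
Below, $C_1$ is a large absolute constant and $C_2$ is large in terms of $C_1$.

\begin{alg}[Pure DP Product Distribution Estimator]\label{alg:main}
Let $c$ be the uniform distribution, $r=\sqrt d$, and $b'=b+\ln\lceil\log_2(\sqrt d/\alpha)\rceil$.
\begin{enumerate}
\item \emph{Refinement rounds.} While $r>\alpha\sqrt\ell$, set $\tau=\tau(r)=\min(1,\frac1{2r})$ and $L=C_1(r+\ln(2+1/r))$. Using
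\[
m_r=\Big\lceil C_2(D+b')\Big(\frac1{\min(1,r)^2}+\frac L{r\eps}\Big)\Big\rceil
\]
fresh samples, replace $c$ by $\Proj_{c,\tau}(\Refine(c,\tau,\cI,L))$. Then halve $r$.
\item \emph{Final round.} Let $H=\{e:c_e\ge\ell/D\}$, $J=\cI\setminus H$, and
\[
m=\Big\lceil C_2\Big(\frac{D+b}{\alpha^2}+\frac{D\sqrt\ell+b\ell}{\alpha\eps}\Big)\Big\rceil.
\]
\begin{enumerate}
\item \emph{Heavy symbols.} Using $m$ fresh samples, let $\theta_H=\Refine(c,1/\sqrt\ell,H,C_1\sqrt\ell)$.
\item \emph{Light symbols.} Define $\gamma\in\R^J$ by $\gamma_e=(1+Dc_e)^{-1/2}$. Let $\chi(x)=\mathbf 1[\ip\gamma x\le3\sqrt\ell]$ and $F(x)=\chi(x)(x-c)_J$. Set
\[
\theta_J=c_J+\hE F-\hE'F+w.
\]
Here $\hE$ averages $m$ fresh samples, and $\hE'$ averages $m$ synthetic samples drawn from $c$. The $w_e$, $e\in J$, are independent Laplace variables of scale $\sigma/\gamma_e$, where $\sigma=8\sqrt\ell/(m\eps)$.
\end{enumerate}
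\item With probability $\beta$, return a uniform point of $\cQ$. Otherwise, return $\Proj_{c,1}(\theta_H+\theta_J)$.
\end{enumerate}
\end{alg}

\subsection{Privacy Analysis}

\begin{prop}\label{prop:priv}
With exact sampling, Algorithm~\ref{alg:main} is $\eps$-DP.
\end{prop}
\begin{proof}
The steps use disjoint blocks of samples, so it suffices to consider each step with the earlier outputs fixed. In $\Refine$, we have $g_M\ge t_v^2$, so every clipped summand lies in $[-L/4,L]$. Thus $S_X$ has sensitivity $5L/(4m)$, and the step is $\frac56\eps$-DP. For the light symbols, $\ip\gamma c\le\sum_{e\in J}\sqrt{c_e/D}\le\sqrt\ell$. Hence $\sum_e\gamma_e|F_e(x)|\le4\sqrt\ell$ for every $x$, and Step 2(b) is the Laplace mechanism for $(\gamma_e\hE F_e)_{e\in J}$.
\end{proof}

\subsection{Efficiency Analysis}

\begin{prop}\label{prop:time}
Algorithm~\ref{alg:main} has a $2\eps$-DP implementation that runs in time $\poly(n)$ and whose output law is within total-variation distance $\beta$ of the exact one.
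\end{prop}
\begin{proof}
The value $S_X(\theta)$ is the maximum of an explicit concave function over a bounded semidefinite region that contains a ball of inverse-polynomial radius. The ellipsoid method evaluates it to $B$ bits in time polynomial in $n$ and $B$ \cite{GLS88}. Also, $S_X$ is $1$-Lipschitz in $\ell_1$.

For every dataset, $|G_X|\le2L$. Therefore $|S_X(\theta)-\|\theta-c_H\|_{c,\tau}|\le2L$, while $\|z\|_{c,\tau}\ge\tau\|z\|_\infty$. So all but $\delta$ of the mass of the target density lies in a box of side $\poly(n,\log(1/\delta))$, and Theorem~\ref{thm:lv} applies.

Only roundings of the sampled points are used. Working to polynomial precision, we thus obtain in time $\poly(n,\log(1/\delta))$ an output law on $\cQ$ that is within $\delta$ of the exact law, for every dataset. Take $\delta=\eps\beta/(4|\cQ|)$. By Step 3, every exact output probability is at least $\beta/|\cQ|$, so it changes by a factor in $[1-\eps/4,1+\eps/4]$. (Mixing with the uniform law is a standard way to restore pure DP.) Now apply Proposition~\ref{prop:priv}.
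\end{proof}

\subsection{Accuracy Analysis}

Let $p$ be the true distribution, and write $\E$ for $\E_p$.

\subsubsection{Analysis of the Score}

\begin{lem}\label{lem:score}
Consider $\Refine(c,\tau,H,L)$ on $m$ samples from $p$. Let $\|(p-c)_H\|_{c,\tau}\le\rho\le1/\tau$, $\Gamma=1+\rho$ and $\Delta=\sqrt{(D+b)/m}$. Suppose that $L\ge32(\Gamma+1/\tau)$ and $\Delta\le(\Gamma/L)^6$. Then, with probability at least $1-4e^{-b}$, for all $\theta\in\R^H$,
\[
\big|S_X(\theta)-\|\theta-\hat p_H\|_{c,\tau}\big|\le\zeta:=C\Big(\frac{\Gamma^2\Delta+\tau\rho+\rho^2}L+e^{-L/8\tau}\Big).
\]
On this event, the output satisfies $\|\theta-\hat p_H\|_{c,\tau}\le A:=4\zeta+2(D+b)/\lambda$ with probability at least $1-e^{-b}$.
\end{lem}
\begin{proof}
Put $\omega=e^{-L/8\tau}$, $\mu=\Delta/\Gamma^2$ and $\delta=(p-c)_H$. Let $\cN\subseteq2K$ be a net of $K$.

\emph{Step 1: moments.} Write $M\in\cM$ as the Gram matrix of vectors $V_e$, with $V_e=0$ outside $H$. Then $(\|V_e\|/2)_e\in K$. By \eqref{eq:sq},
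\[
\sum|\delta_e|\|V_e\|\le2\rho,\qquad\sum|\delta_e|\|V_e\|^2\le4\tau\rho,\qquad\sum p_e\|V_e\|^2\le8.
\]
For $q\in\cP$,
\[
\E_qg_M=\sum_eq_e\|V_e\|^2-\sum_j\Big\|\sum_aq_{ja}V_{ja}\Big\|^2+\Big\|\sum_e(q_e-c_e)V_e\Big\|^2 .
\]
Compare $q=p$ with $q=c$ term by term, using $\|V_e\|\le2\tau$. This gives the first bound in
\begin{equation}\label{eq:mom}
|\E g_M-\E_cg_M|\le12\tau\rho+4\rho^2,\qquad\E g_M^2\le C\Gamma^4.
\end{equation}
For the second, write $g_M=\|\sum_jY_j+\sum_e\delta_eV_e\|^2$. The $Y_j$ are independent and centred, with $\|Y_j\|\le4$ and $\sum\E\|Y_j\|^2\le8$. So $\E\|\sum Y_j\|^4\le3(\sum\E\|Y_j\|^2)^2+\sum\E\|Y_j\|^4\le C$.

\emph{Step 2: tails of linear tests.} For $v\in2K$, let $T_v=(|t_v|-L/2)_+$. We have $|\E t_v|\le2\rho$ and $\sum p_ev_e^2\le8$. By \eqref{eq:mgf} and the assumption on $L$,
\[
\E\big[e^{T_v/2\tau}\mathbf 1(T_v>0)\big]\le2\exp\big((\rho+4/\tau-L/4)/\tau\big)\le2\omega.
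\]
In particular, $\E T_v+\E T_v^2\le C\omega$ and $\E e^{T_v/2\tau}\le1+2\omega$. Markov's inequality and a union bound give, with probability at least $1-e^{-b}$,
\begin{equation}\label{eq:a}
\hE T_v\le C(\omega+\Delta^2)\qquad\text{for all }v\in\cN.
\end{equation}
Since $T_v$ is convex in $v$, this extends to all $v\in K$.

\emph{Step 3: lower tails.} If $Z\ge0$ and $\E Z^2\le C\Gamma^4$, then $\E e^{-\mu Z}\le\exp(-\mu\E Z+C\mu^2\Gamma^4)$. Hence
\begin{equation}\label{eq:lower}
\hE Z\ge\E Z-C\Gamma^2\Delta\qquad\text{with probability at least }1-5^{-D}e^{-b}.
\end{equation}
Apply this to $Z=\min(t_v^2,L^2/4)=t_v^2-LT_v-T_v^2$. Its second moment is bounded by \eqref{eq:mom}, since $vv^\top\in\cM$. With probability at least $1-e^{-b}$,
\begin{equation}\label{eq:b}
\hE\min(t_v^2,L^2/4)\ge\E t_v^2-C(\Gamma^2\Delta+L\omega)\qquad\text{for all }v\in\cN.
\end{equation}

\emph{Step 4: all semidefinite tests at once.} Let $M_0\in\cM$ be diagonal with entries $1/(Dc_e+\tau^{-2})$, and let $g_0=g_{M_0}$. For $M\in\cM$, let $\pi_M$ be the Gaussian law $N(0,M+M_0)$. Its KL-divergence from $\pi=N(0,M_0)$ is at most $\frac12\mathrm{tr}(M_0^{-1}M)\le4D$.

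For fixed $\xi\in\R^H$, the variable $\phi_\xi=\min(\mu t_\xi^2,1)$ satisfies $\E e^{\phi_\xi}\le e^{\psi(\xi)}$, where $\psi(\xi)=\mu\E t_\xi^2+\mu^2\E t_\xi^4$. By Markov's inequality, with probability at least $1-e^{-b}$,
\[
\int\exp\big(m\hE\phi_\xi-m\psi(\xi)\big)\,\mathrm d\pi(\xi)\le e^b .
\]
The Donsker--Varadhan inequality then gives $\int(\hE\phi_\xi-\psi(\xi))\,\mathrm d\pi_M\le(4D+b)/m$ for all $M\in\cM$ simultaneously. For fixed $x$ and $\xi\sim\pi_M$, the variable $t_\xi(x)$ is centred Gaussian with variance $g_M(x)+g_0(x)$. Let $h(u)=\E\min(uW^2,1/\mu)$ for a standard Gaussian $W$. Dividing by $\mu$ and using \eqref{eq:mom}, we obtain
\[
\hE\,h(g_M+g_0)\le\E(g_M+g_0)+C\Gamma^2\Delta.
\]
The function $h$ is increasing, and $h(u)\ge u-15\mu^2u^3$. Since $\mu^2L^6\le\Gamma^2\Delta$,
\[
h(g_M+g_0)\ge\min(g_M,2L^2)+\min(g_0,2L^2)-C\Gamma^2\Delta .
\]
It remains to cancel $g_0$. The vector $v=\mathrm{diag}(M_0)/\tau$ lies in $K$, and $(x_e-c_e)^2\le x_e+c_e$ gives $g_0\le\tau t_v+2$. So $(g_0-2L^2)_+\le T_v$. By \eqref{eq:lower}, $\hE\min(g_0,2L^2)\ge\E g_0-C(\Gamma^2\Delta+\omega)$ with probability at least $1-e^{-b}$. Therefore
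\begin{equation}\label{eq:c}
\hE\min(g_M,2L^2)\le\E g_M+C(\Gamma^2\Delta+\omega)\qquad\text{for all }M\in\cM.
\end{equation}

\emph{Step 5: conclusion.} For real $t$ and $g\ge0$, with $T=(|t|-L/2)_+$,
\[
\min\{L,t+g/L\}\le t+\frac{\min(g,2L^2)}L+T,\qquad
\min\{L,t+t^2/L\}\ge t+\frac{\min(t^2,L^2/4)}L-T.
\]
Note that $\Delta^2\le\Gamma^2\Delta/L$. The first inequality, with \eqref{eq:mom}, \eqref{eq:a} and \eqref{eq:c}, gives $G_X(v)\le\ip v{\hat p-c}+\zeta$ on $K$. The second, with $M=vv^\top$, \eqref{eq:mom}, \eqref{eq:a} and \eqref{eq:b}, gives $G_X(v)\ge\ip v{\hat p-c}-\zeta$ on $\cN$. By concavity, this bound also holds on $K$. Maximizing over $v$ proves the first claim.

For the second claim, the output density is within a factor $e^{2\lambda\zeta}$ of that of the $K$-norm mechanism \cite{HT10}. With $z=\theta-\hat p_H$,
\[
\Pr[\|z\|_{c,\tau}>A]\le e^{2\lambda\zeta-\lambda A/2}\,\frac{\int e^{-\lambda\|z\|_{c,\tau}/2}\,\mathrm dz}{\int e^{-\lambda\|z\|_{c,\tau}}\,\mathrm dz}\le e^{-D-b}2^D\le e^{-b}.\qedhere
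\]
\end{proof}

\subsubsection{Analysis of the Refinement Rounds}

\begin{lem}\label{lem:rounds}
With probability $1-O(\beta)$, Step 1 ends with $\|c-p\|_p\le\alpha\sqrt\ell$.
\end{lem}
\begin{proof}
We maintain the invariant $\|c-p\|_{p,\tau(r)}\le r$. It holds initially because $\|c-p\|_1\le2d$. Suppose that it holds at the start of a round. Then Lemma~\ref{lem:centre} applies, and $\|p-c\|_{c,\tau}\le\rho:=2r\le1/\tau$.

We use Lemma~\ref{lem:score} with $b'$ in place of $b$. The condition on $L$ holds for large $C_1$. The condition on $\Delta$ holds for large $C_2$, since $\Delta\le\min(1,r)/\sqrt{C_2}$ and $(\Gamma/L)^6\ge\min(1,r)/(CC_1^6)$. Using $L\ge C_1\max(r,\ln2)$ and $e^{-L/8}\le(2+1/r)^{-C_1/8}$, we get $\zeta\le Cr/C_1$. Moreover, $2(D+b')/\lambda\le6r/C_2$.

By \eqref{eq:mgf} and Lemma~\ref{lem:mean}, $\|\hat p-p\|_{c,\tau}\le C\Delta$. Hence, with probability $1-O(e^{-b'})$, the output of $\Refine$ satisfies $\|\theta-p\|_{c,\tau}\le r/32$. By \eqref{eq:proj} and Lemma~\ref{lem:centre}, the new centre $c'$ has $\|c'-p\|_{p,\tau}\le r/4$. Since $\tau(r/2)\le2\tau(r)$, we get $\|c'-p\|_{p,\tau(r/2)}\le r/2$, which is the invariant for the next round.

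A union bound over the rounds finishes the proof, as $\tau(r)=1$ at termination.
\end{proof}

\subsubsection{Analysis of the Final Round}

Assume from now on that $\|c-p\|_p\le\alpha\sqrt\ell$. By Lemma~\ref{lem:centre}, $\|p-c\|_c\le2\alpha\sqrt\ell\le1$. By \eqref{eq:sq} and \eqref{eq:mgf},
\begin{equation}\label{eq:subexp}
\E_qe^{|\ip v{x-c}|}\le C\qquad\text{for all }v\in K_c\text{ and }q\in[p,c].
\end{equation}

\begin{lem}[Heavy Symbols]\label{lem:heavy}
With probability $1-O(\beta)$, $\|\theta_H-p_H\|_c=O(\alpha)$.
\end{lem}
\begin{proof}
Here $\tau=1/\sqrt\ell$, $\Delta\le\alpha/\sqrt{C_2}$ and $\lambda\ge(D+b\sqrt\ell)/\alpha$. Lemma~\ref{lem:score} applies with $\rho=2\alpha\sqrt\ell$ and gives
\[
\zeta=O(\alpha/\sqrt\ell),\qquad A=O(\alpha).
\]
By Lemma~\ref{lem:mean}, we may also assume that $\|\hat p-p\|_c=O(\alpha)$. Fix such a block of samples. It remains to bound $z=\theta_H-\hat p_H$ in the stronger norm $\|\cdot\|_c$.

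Let $\bar z_e$ be $z_e$ clipped to $[-A\tau c_e,A\tau c_e]$, and let $w=z-\bar z$. Define $\Psi(z)=\|\bar z\|_{c,\tau}+\tau\|w\|_1$, so that $\Psi(z)\ge\|z\|_{c,\tau}$ everywhere. We claim that
\begin{equation}\label{eq:split}
\|z\|_{c,\tau}\le A\quad\Longrightarrow\quad\Psi(z)=\|z\|_{c,\tau}\ \text{ and }\ \|\bar z\|_c\le A.
\end{equation}
Let $v\in K$ attain $\|\bar z\|_{c,\tau}$, and let $\kappa\ge0$ be the Lagrange multiplier of the quadratic constraint. Then $v_e$ maximizes $t\bar z_e-\kappa c_et^2/2$ over $|t|\le\tau$, and $\kappa\sum c_ev_e^2=\kappa$. The first property gives $v_e\bar z_e\ge\kappa c_ev_e^2$, and summing gives $\kappa\le\|\bar z\|_{c,\tau}\le A$. If $w_e\ne0$, then $|\bar z_e|=A\tau c_e\ge\kappa\tau c_e$, so $v_e=\tau\,\mathrm{sign}(z_e)$. Thus $\|z\|_{c,\tau}\ge\ip vz=\Psi(z)$.

Next, let $Q^2=\sum\bar z_e^2/c_e$. If $Q>A$, then $(\bar z_e/(Qc_e))_e\in K$, which would give $\|\bar z\|_{c,\tau}\ge Q>A$. Hence $\|\bar z\|_c\le Q\le A$ by Cauchy--Schwarz. This proves \eqref{eq:split}.

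Let $\nu$ be the law on $\R^H$ with density proportional to $e^{-\lambda\Psi}$. By Lemma~\ref{lem:score} and $\Psi\ge\|\cdot\|_{c,\tau}$, we have $\int e^{-\lambda S_X}\ge e^{-\lambda\zeta}\int e^{-\lambda\Psi}$. Together with \eqref{eq:split}, this shows that on $\{\|z\|_{c,\tau}\le A\}$ the density of $z$ is at most $e^{2\lambda\zeta}$ times that of $\nu$.

Under $\nu$, conditionally on $\bar z$, the $w_e$ are independent. Each $|w_e|$ is either zero or exponential with mean $\sqrt\ell/\lambda\le\sqrt{Dc_e}/\lambda$. Apply Lemma~\ref{lem:noise} with $u=b+2\lambda\zeta$. Outside a set of $\nu$-measure $e^{-b-2\lambda\zeta}$,
\[
\|w\|_c\le\frac{6D+2b\sqrt\ell}\lambda+4\zeta\sqrt\ell=O(\alpha).
\]
So, with probability at least $1-2e^{-b}$, we have $\|z\|_c\le\|\bar z\|_c+\|w\|_c=O(\alpha)$.
\end{proof}

\begin{lem}[Light Symbols]\label{lem:light}
With probability $1-O(\beta)$, $\|\theta_J-p_J\|_c=O(\alpha)$.
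\end{lem}
\begin{proof}
Lemma~\ref{lem:noise}, with $\sigma'=\sigma\sqrt{1+\ell}$ and $u=b$, gives $\|w\|_c=O(\alpha)$. By \eqref{eq:subexp} and Lemma~\ref{lem:mean}, $\hE F$ and $\hE'F$ are within $O(\alpha)$ of $\E_pF$ and $\E_cF$.

It remains to bound the bias. For $v\in K_c\cap\R^J$, let $g=(1-\chi)\ip v{x-c}$. Then
\[
\ip v{c_J+\E_pF-\E_cF-p_J}=\E_cg-\E_pg.
\]
We have $\gamma\in K_c$, and $\chi(x)=0$ implies $\ip\gamma{x-c}>2\sqrt\ell$. By \eqref{eq:subexp}, this event has probability at most $Ce^{-2\sqrt\ell}$ under every $q\in[p,c]$. Cauchy--Schwarz and \eqref{eq:subexp} then give $\E_qg^2\le Ce^{-\sqrt\ell}$. The same bound holds for $g(x^{j\to a})$, because replacing one symbol changes each of the two linear forms by at most $2$. Lemma~\ref{lem:grad} now gives $|\E_cg-\E_pg|\le Ce^{-\sqrt\ell/2}\alpha\sqrt\ell=O(\alpha)$.
\end{proof}

\subsubsection{Putting It All Together}

By Lemmata~\ref{lem:rounds}, \ref{lem:heavy} and~\ref{lem:light}, and by \eqref{eq:proj}, the output $q$ satisfies $\|q-p\|_c=O(\alpha)$ with probability $1-O(\beta)$. Lemmata~\ref{lem:centre} and~\ref{lem:tv} turn this into $\TV(p,q)=O(\alpha)$.

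There are $O(\log d)$ rounds with $r\ge1$, and the costs of the remaining rounds grow geometrically. So Step 1 uses
\[
O\Big((D+b')\Big(\frac{\log d}\eps+\frac1{\alpha^2\ell}+\frac{\sqrt\ell}{\alpha\eps}\Big)\Big)
\]
samples. Here $D+b'=O(D+b+\ln\ell)$, and the contribution of $\ln\ell$ is $O\big(\frac1{\alpha^2}+\frac{D+\ell}{\alpha\eps}\big)$. Step 2 uses $2m$ samples. With Proposition~\ref{prop:time}, this proves Theorem~\ref{thm:eff}.\qed

\section{The Minimax Sample Complexity}

This section proves Theorem~\ref{thm:minimax}.

\subsection{Upper Bound}

Let $S_X(\theta)$ be the largest difference, over halfspaces of $\R^{\cI}$, between the empirical probability and the probability under $\theta\in\cP$. Sample $\theta$ from $\cP$ with density proportional to $e^{-\lambda S_X}$, where $\lambda=n\eps/2$. This is $\eps$-DP.

Halfspaces have VC dimension $D+1$. Hence, for $n\ge C(D+b)/\alpha^2$, with probability at least $1-\beta$, all their empirical probabilities are within $\alpha$ of the true ones \cite{DL01}. The set of samples that are likelier under $\theta$ than under $p$ is cut out by a halfspace. So on this event, $|S_X(\theta)-\TV(p,\theta)|\le\alpha$ for all $\theta$.

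Let $V(t)$ be the fraction of the volume of $\cP$ on which $\|\theta-p\|_p\le t$. Contracting towards $p$ shows that $V(t\alpha)\le t^DV(\alpha)$ for $t\ge1$. Also, $V(2d)=1$. By Lemma~\ref{lem:tv}, the normalizing constant is at least $V(\alpha)e^{-3\lambda\alpha}$, and
\begin{align*}
\Pr[\|\theta-p\|_p>512\alpha]&\le e^{4\lambda\alpha}\Big((2d/\alpha)^De^{-\lambda/64}+\sum_{i\ge512}(i+1)^De^{-\lambda i\alpha/64}\Big)\\
&\le(2d/\alpha)^De^{-\lambda/128}+\sum_{i\ge512}(i+1)^De^{-\lambda i\alpha/128}.
\end{align*}
This is at most $\beta$ once $\lambda\ge C((D+b)/\alpha+D\log d)$. Apply Lemma~\ref{lem:tv} again, and rescale $\alpha$ and $\beta$.

\subsection{Lower Bounds}

The first two bounds are standard \cite{KLSU19,ASZ21}; we give the short arguments for completeness.

\emph{The terms in $b$.} Take two distributions that differ only in the first marginal, which is Bernoulli with mean $\frac12\pm2\alpha$. A learner distinguishes them with error at most $\beta$. The Bretagnolle--Huber inequality gives $n=\Omega(b/\alpha^2)$. Lemma~\ref{lem:group} gives $1-\beta\le e^{8\alpha\eps n}\beta$, so $n=\Omega(b/(\alpha\eps))$.

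\emph{The terms in $D$.} Let $k'=2\lfloor k/2\rfloor$, and group $k'$ symbols of each coordinate into pairs. This gives $N=dk'/2$ pairs $(i,\pm)$. For $s\in\{\pm1\}^N$, let $p^s_{i,\pm}=(1\pm\rho s_i)/k'$, where $\rho=640\alpha/\sqrt d$. The KL-divergence of $p^s$ from $p^0$ is at most $d\rho^2$, and their total-variation distance is at most $640\alpha$.

From an output $q$, guess $s_i$ by the sign of $q_{i,+}-q_{i,-}$. If the guess is wrong on a set $B$, the test with entries $\mp s_i/\sqrt d$ on the pairs in $B$ shows that $\|q-p^s\|_{p^s}\ge640\alpha|B|/N$. By Lemma~\ref{lem:tv}, a successful learner has $|B|\le N/10$. If instead the data come from $p^0$ and $s$ is uniform, this event has probability at most $e^{-0.32N}$. Lemma~\ref{lem:group} and the data-processing inequality give
\[
\tfrac78\le e^{1280\alpha\eps n-0.32N},\qquad nd\rho^2\ge\tfrac78\cdot0.32N-\ln2 .
\]
So $n=\Omega(D/(\alpha\eps)+D/\alpha^2)$ for large $N$. Bounded $N$ is covered by the terms in $b$.

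\emph{The term $D\log d/\eps$.} If $\TV(p,q)\le\alpha$, then Lemma~\ref{lem:tv} gives $\|q-p\|_1\le\sqrt d\,\|q-p\|_p\le\sqrt d/2$. So at least half of the marginals of $p$ are within $1/\sqrt d$ of those of $q$ in $\ell_1$. An $\ell_1$-ball of radius $t$ contains at most a $(2t)^{k-1}$ fraction of the simplex. Draw $p$ uniformly from $\cP$, and use group privacy to compare the learner's input with a fixed dataset. For $d\ge4$, we get
\[
\tfrac78\le e^{\eps n}\,2^d\,(2/\sqrt d)^{(k-1)d/2}.
\]
This gives $n=\Omega(D\log d/\eps)$ for large $d$. Bounded $d$ is covered by the terms in $D$.\qed

\section{A Computational Lower Bound}

For a secret $s\in\{\pm1\}^N$, an \emph{$m$-XOR sample of bias $\kappa$} consists of a uniformly random tuple of distinct indices $j_1,\dots,j_m$ and a label $y=\xi\prod_ts_{j_t}$. Here $\xi$ is an independent sign with mean $\kappa$. A \emph{null} sample has a uniform independent label.

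\begin{asm}[Sparse LPN \cite{Fei02,Ale03,ABW10}]\label{asm}
For every constant $a$ and every sufficiently large constant $m$, no randomized polynomial-time algorithm distinguishes $N^a$ null samples from $N^a$ $m$-XOR samples of bias $1/2$, with a uniform secret, with advantage that is not $o(1)$.
\end{asm}

Known polynomial-time algorithms need roughly $N^{m/2}$ samples; see \cite{KMOW17} for sum-of-squares lower bounds.

\begin{thm}\label{thm:hard}
Under Assumption~\ref{asm}, for every $a\ge1$ there is a $c_a>0$ with the following property. Let $\alpha(d)\in[d^{-a},c_a]$, $\eps(d)\in[d^{-a},1]$ and $n(d)$ be computable in time $\poly(d)$. If a polynomial-time $\eps$-DP $(\alpha,1/3)$-learner over $\{0,1\}^d$ uses $n$ samples, then for all large $d$,
\[
n\ge c_a\,\frac{d\sqrt{\log(1/\alpha)}}{\alpha\eps}.
\]
\end{thm}

For $\alpha>c_a$, a bound of the same order already follows from the packing argument in Section~4.2.

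Fix an even $m$ for which Assumption~\ref{asm} holds with exponent $2a+5$. We write $C_m$ for constants that depend only on $m$. Let $N=\lfloor d/2\rfloor$, and index the coordinates by $[N]\times\{\pm1\}$, fixing a leftover coordinate to $0$. Put
\[
\Lambda=\ell/10,\qquad\rho=2000\alpha/\sqrt\Lambda .
\]
We take $c_a$ small enough that $\Lambda\ge1$ and $\rho\le1$.

For $u\in[-1,1]^N$, define $P(u,\Lambda)$ as follows. Draw $w\sim\mathrm{Poisson}(\Lambda)$, then $w$ independent pairs $(j_t,\sigma_t)$, with $j_t$ uniform and $\sigma_t$ a sign of mean $u_{j_t}$. Output the indicator vector of the set of pairs drawn. This is a product distribution with means $1-\exp(-\Lambda(1\pm u_j)/2N)$. The coordinatewise OR of independent samples from $P(u,\Lambda)$ and $P(u',\Lambda)$ has law $P((u+u')/2,2\Lambda)$.

\subsection{From Parities to Product Distributions}

\begin{lem}\label{lem:sim}
If $c_a$ is small enough and $d$ is large, there is a sampler with the following properties. It runs in expected polynomial time and reads $O(\Lambda N)$ samples on $N+1$ variables in expectation. On null samples, its output has law $P(0,\Lambda)$. On $m$-XOR samples of bias $1/2$ with secret $\tilde s$, its output law is within total-variation distance $C_m\rho$ of $P(\rho s,\Lambda)$, where $s_j=\tilde s_j\tilde s_{N+1}$ for $j\le N$.
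\end{lem}
\begin{proof}
\emph{Other arities.} Since $m$ is even, samples that avoid the index $N+1$ are $m$-XOR samples for $s$. Those that contain it become $(m-1)$-XOR samples for $s$ when that index is deleted. Every $h\ge m^2$ is a sum of copies of $m$ and $m-1$. By concatenating samples, rejecting overlaps and multiplying labels, we obtain $h$-XOR samples for $s$ with a known bias $\kappa_h\ge2^{-h}$, for all $m^2\le h\le2\Lambda$. Each costs $O(hN)$ input samples in expectation. Null inputs give null outputs.

\emph{Moment matching.} Let $\theta_i=i/m^2$ for $0\le i\le m^2$, and let $L_i$ be the Lagrange basis polynomials for these nodes. Put $\nu_i=L_i(\rho)-L_i(0)$. Then $\sum|\nu_i|\le C_m\rho$, $\sum\nu_i=0$, and $\sum\nu_i\theta_i^h=\rho^h$ for $1\le h\le m^2$. For $z\in\{\pm1\}^w$, define
\[
Q_w(z)=\prod_t(1+\rho z_t)-\sum_i\nu_i\prod_t(1+\theta_iz_t)=1+\sum_{\emptyset\ne T\subseteq[w]}a_{|T|}\prod_{t\in T}z_t,
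\]
where $a_h=\rho^h-\sum\nu_i\theta_i^h$. Thus $a_h=0$ for $h\le m^2$, and $|a_h|\le C_m\rho$ for all $h$. For $w\le2\Lambda$ and small $c_a$,
\begin{equation}\label{eq:wiener}
\sum_{|T|>m^2}|a_{|T|}|/\kappa_{|T|}\le C_m\rho\,3^w\le C_m\alpha^{3/4}\le1 .
\end{equation}
So $Q_w$ is a probability density with respect to the uniform law. It is within total-variation distance $\sum|\nu_i|$ of the law of $w$ independent signs of mean $\rho$.

\emph{The sampler.} Draw $w\sim\mathrm{Poisson}(\Lambda)$ and $w$ independent uniform indices. If $w>2\Lambda$ or two indices coincide, use these indices with uniform signs. Otherwise, discard the indices and choose a set $T\subseteq[w]$ with $|T|>m^2$ with probability $|a_{|T|}|/\kappa_{|T|}$. By \eqref{eq:wiener}, this is possible; with the remaining probability, take $T=\emptyset$.

If $T\ne\emptyset$, place the indices of a $|T|$-XOR sample, with label $y$, in the positions $T$. Fill the other positions with random distinct unused indices. Choose uniform signs $\sigma_t$, subject to $\prod_{t\in T}\sigma_t=\mathrm{sign}(a_{|T|})\,y$ when $T\ne\emptyset$. Output the indicator vector of $\{(j_t,\sigma_t)\}$.

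In both cases, the indices are independent and uniform given $w$. On null inputs, the signs are uniform and independent of the indices, so the law is $P(0,\Lambda)$. On XOR inputs, consider $z_t=\sigma_ts_{j_t}$. Given $w\le2\Lambda$ and distinct indices, $z$ has density $Q_w$. In $P(\rho s,\Lambda)$, the $z_t$ are independent with mean $\rho$. Uniform signs are within distance $w\rho$ of these, so the total distance is at most
\[
C_m\rho+\rho\,\E[w\mathbf 1(w>2\Lambda)]+\rho(2\Lambda)^3/N\le C_m\rho .
\]
Here we used $w\mathbf 1(w>2\Lambda)\le2(w-\Lambda)^2/\Lambda$ and $\Lambda=O(a\log d)$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a learner $\cA$ uses $n<c_ad\sqrt\ell/(\alpha\eps)$ samples for infinitely many $d$, which we may take to have the same parity. We build a distinguisher.

Draw a uniform $s'\in\{\pm1\}^N$. Generate $n$ samples using Lemma~\ref{lem:sim}, and OR each with a fresh sample from $P(\rho s',\Lambda)$. Since $n\le d^{2a+2}$, a supply of $N^{2a+5}$ input samples suffices with probability $1-o(1)$. Run $\cA$ to obtain means $q_{j,\pm}$, and guess $s'_j$ by the sign of $q_{j,+}-q_{j,-}$. Let $B$ be the set of wrong guesses, and accept if $|B|\le N/10$.

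\emph{Null inputs.} The data have law $p=P(\rho s'/2,2\Lambda)$. Its means sum to at most $2\Lambda$, and $s'_j(p_{j,+}-p_{j,-})\ge\Lambda\rho/(2N)$ for large $d$. Consider the test with entry $\mp s'_j/\sqrt{2\Lambda}$ on the symbol $1$ of coordinate $(j,\pm)$ for $j\in B$, and zero elsewhere. It lies in $K_p$ and shows that $\|q-p\|_p\ge700\alpha|B|/N$. By Lemma~\ref{lem:tv}, we accept whenever $\cA$ succeeds. This has probability at least $2/3$.

\emph{XOR inputs.} Given $s$ and $s'$, the data are i.i.d.\ from a law within distance $C_m\rho$ of $P^*=P(\rho(s+s')/2,2\Lambda)$. First suppose that $\cA$ were run on samples from $P^*$. Its output would depend on $(s,s')$ only through $s+s'$. Given $s+s'$, the signs $s'_j$ with $s_j+s'_j=0$ are independent and uniform. So the number of wrong guesses among these indices would be $\mathrm{Binomial}(N,1/4)$. By Hoeffding's inequality, we would accept with probability at most $e^{-0.045N}$.

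Now apply Lemma~\ref{lem:group} for each $(s,s')$ and average. The actual acceptance probability is at most
\[
\exp(2\eps nC_m\rho-0.045N)\le\exp(C_mc_aN-0.045N),
\]
which is $o(1)$ for small $c_a$. The advantage is therefore at least $2/3-o(1)$ for infinitely many $N$, contradicting Assumption~\ref{asm}.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:minimax} is unconditional and tight in all five parameters. The polynomial-time rate is settled under Assumption~\ref{asm} for binary alphabets, $\alpha,\eps\ge1/\poly(d)$ and $\log(1/\beta)\le d/\sqrt{\log(1/\alpha)}$.

Two cases remain open. For smaller $\beta$, we do not know the best polynomial-time coefficient of $\log(1/\beta)$: Theorem~\ref{thm:eff} has $\frac{\ell}{\alpha\eps}+\frac{\log d}\eps$ where the minimax rate has $\frac1{\alpha\eps}$. For growing $k$, we have not shown that the factor $\sqrt\ell$ must multiply all of $dk$. Finally, our algorithm solves semidefinite programs inside a log-concave sampler, so its running time is a large polynomial. A practical estimator with the same rate would be valuable.

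\end{document}
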